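\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\alt{A_{\mathrm{LT}}}
\def\as{\alpha_{\mathrm{s}}}
\def\F{{\cal F}}
\def\N{{\cal N}}
\def\R{{\cal R}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\begin{center}
{\Large\bf Lam--Tung relation breaking as a measure\\[2mm]
of the gluon anomalous dimension}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Drell--Yan coefficient $\alt=A_0-A_2$ has been related to the gluon transverse momentum distribution (TMD) mainly by numerical scans of models. We obtain it for an arbitrary TMD $\F(x,k_T^2)$ in the scattering of a collinear quark on an off-shell gluon, at any dilepton mass and transverse momentum. The Lam--Tung structure function is an exact average of $k_T^2\F$ with an elementary positive weight, plus an explicit term proportional to the curvature of $\F$ in $x$. It follows that $A_0\ge A_2$ for every TMD convex in $x$, and that this structure function determines the TMD uniquely. In the kinematics of the color dipole model we prove $0\le\alt\le2\bar\gamma$, where $\bar\gamma$ is a mean of the logarithmic scale derivative of the integrated gluon density. The constant 2 is sharp, and a lower bound of the same form holds. Closed expressions are given for power-like TMDs, and the leading small~$x$ logarithms of the Lam--Tung structure function are summed to all orders in $\as$. The part of the $g^*g^*$ channel that is not enhanced by a collinear logarithm is not covered.
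\end{abstract}

\section{Introduction and conclusions}

The angular distribution of Drell--Yan leptons \cite{DY} gives access to the polarization of the intermediate electroweak boson. Two of its coefficients obey the Lam--Tung relation $A_0=A_2$ \cite{LT}, which survives the first QCD correction. Their difference $\alt=A_0-A_2$ therefore isolates effects beyond the emission of a single parton. At the $Z^0$ peak the ATLAS and CMS collaborations find it to be positive \cite{ATLAS,CMS}, with values of about $0.15$ at large boson transverse momentum $q_T$.

In collinear QCD the breaking starts at ${\cal O}(\as^2)$, where it is known analytically \cite{Mirkes,CCFR}. The ${\cal O}(\as^3)$ term was computed numerically and considerably improves the agreement with data \cite{Gauld}. The region of small $q_T$ has been studied with resummation \cite{CFRS} and with power corrections to TMD factorization \cite{PV}. A geometric picture, in which an on-shell quark and antiquark annihilate along a tilted axis, leads to $A_0\ge A_2$ \cite{Peng}.

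Motyka, Sadzikowski and Stebel \cite{MSS16} proposed $\alt$ as a probe of the gluon TMD. They evaluated the $q_{\rm val}g^*$ and $g^*g^*$ channels of $k_T$-factorization numerically for several models. A ``Weizs\"acker--Williams'' (WW) model with a $1/k_T^2$ tail described the data best, and narrow TMDs gave too little breaking. Ferdyan \cite{Ferdyan} recently extended this comparison to more models and to all the structure functions. These conclusions apply to the models that were tried.

The closest analytic work concerns the $qg^*$ channel \cite{BHQ,GJ,SS}. Mellin transforms of its four impact factors were derived in Ref.~\cite{MSS14}, where the breaking was found at twist~4 for a Gaussian TMD. In Ref.~\cite{BMSS} they were combined with BFKL evolution, which breaks the relation at twist~2, beyond the double logarithmic limit. Bandeira, Gon\c{c}alves and Sch\"afer \cite{BGS} expanded the Lam--Tung kernel at small $k_T$ and traced the effect to the tail of the TMD. To our knowledge none of these analyses establishes the sign of $\alt$, bounds it, or shows that it fixes the TMD. High energy resummation of collinear coefficient functions is available for the cross-section integrated over the lepton angles \cite{MB}, and we know of no such result for $\alt$.

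In this paper we answer these questions in the $qg^*$ channel for all TMDs at once. The basic result is the exact representation (\ref{master}). From it we derive the sign of $\alt$ with exact parton kinematics, two-sided bounds in terms of the gluon anomalous dimension, and the uniqueness of the TMD. We show that $1/k_T^2$ is the softest power tail for which $\alt$ is not power suppressed at large $q_T$. Finally, Eq.~(\ref{LL}) gives the leading small~$x$ term of the Lam--Tung structure function in QCD at every order in $\as$, including the orders beyond ${\cal O}(\as^3)$. We do not perform a new fit to data, and the $g^*g^*$ channel is included only in the sense explained in Sec.~\ref{approx}.

\section{Kinematics and notation}

The hadrons have light-like momenta $P_1$ and $P_2$, with $S=2P_1\cdot P_2$. The boson has mass $M>0$, transverse momentum $\vec q_T\neq0$, transverse mass $M_T=(M^2+q_T^2)^{1/2}$, and a fraction $x_F$ of $P_1$. It is emitted by a quark of momentum $x_qP_1$, which absorbs a gluon of momentum $x_gP_2+k_\perp$. We write $z=x_F/x_q$ and $k=|\vec k_T|$. The angle between $\vec k_T$ and $\vec q_T$ is $\varphi$, and $\langle\cdots\rangle$ is the average over it. We define
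\be
D=q_T^2+(1-z)M^2,\qquad w=\frac{q_T^2}{D},\qquad u=1-w,\qquad t=\frac{z^2k^2}{D},
\ee
so that $0<w<1$, and
\be
y=\frac{(\vec q_T-z\vec k_T)^2+(1-z)M^2}{D}=1+t-2\sqrt{wt}\cos\varphi .
\ee
The mass-shell condition for the outgoing quark gives
\be
x_g=\frac{(1-z)M_T^2+z(\vec k_T-\vec q_T)^2}{x_F(1-z)S}
=x_0\Big(y+\frac{1-z}{z}\,t\Big),\qquad x_0=\frac{D}{x_F(1-z)S}.
\label{xg}
\ee
We call this the \emph{exact kinematics}; it is used in Refs.~\cite{Ferdyan,BGS}. The choice $x_g=x_0$, given in Refs.~\cite{MSS16,BMSS}, will be called the \emph{dipole kinematics}. Both are treated below.

It is convenient to trade $k$ for a variable $m$,
\be
m=\frac{2}{1+t+R},\qquad R=\sqrt{(1+t)^2-4wt}.
\ee
Since $1+t+R=2/m$ and $1+t-R=2wtm$, one has
\be
1+t=\frac1m+wtm,\qquad R=\frac1m-wtm,\qquad t=\frac{1-m}{m(1-wm)}.
\label{mrel}
\ee
Differentiating the first relation gives $(1-wm)\,dt=-R\,dm/m$. Hence $m$ decreases from 1 to 0 as $k$ grows from 0 to $\infty$, and
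\be
\frac{dk^2}{k^2R}=-\frac{dm}{1-m},\qquad k^2=k_m^2\equiv\frac{D}{z^2}\,\frac{1-m}{m(1-wm)}.
\label{jac}
\ee

\section{Drell--Yan cross-sections}

\subsection{Generalities}

Let $\sigma_L$, $\sigma_T$ and $\sigma_{TT}$ be the helicity cross-sections for boson production, differential in rapidity and $\vec q_T$, in the conventions of Ref.~\cite{MSS16}. Then
\be
\alt=\frac{2\Delta}{\sigma},\qquad \Delta=\sigma_L-2\sigma_{TT},\qquad \sigma=2\sigma_T+\sigma_L .
\ee
We refer to $\Delta$ as the Lam--Tung structure function. Both $\Delta$ and $\sigma$ are invariant under rotations about the normal to the hadron plane. They may thus be computed in the Gottfried--Jackson frame and used in the Collins--Soper frame.

\subsection{Approximations applied}
\label{approx}

We use the tree level $qg^*\to qV$ amplitudes of $k_T$-factorization with massless quarks. No expansion in $k/M$, $k/q_T$ or $q_T/M$ is made. The sum of the quark and antiquark densities, weighted by squared couplings, is denoted by $\wp(x_q)$. It may be any non-negative function integrable on $[x_F,1]$. For massless quarks the bosons $\gamma^*$, $Z^0$ and $W^\pm$ differ only in these weights.

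With valence quarks in $\wp$ one has the $q_{\rm val}g^*$ channel of Ref.~\cite{MSS16}. With sea quarks included, one also accounts for the part of $g^*g^*\to q\bar qV$ enhanced by the logarithm of a collinear $g\to q\bar q$ splitting. This is the usual hybrid description of forward production \cite{SS,BGS}. The remainder of the $g^*g^*$ channel is omitted.

The formulae are written for a quark from hadron~1. The inequalities of Sec.~\ref{bounds} come from linear bounds on $\Delta$ and $\sigma$. They therefore persist when the mirror process is added and when bins in rapidity or $q_T$ are formed.

\subsection{Cross-sections in the $qg^*$ channel}

Take the first transverse axis along $\vec q_T$. For quark helicity $\lambda=\pm1$ the amplitudes are \cite{BHQ,MSS16}, up to a common factor,
\be
A^{(0)}=\sqrt{1-z}\;V_0,\qquad
A^{(\pm)}=-\tfrac12(2-z\mp\lambda z)\,\vec V\cdot\vec e^{(\pm)},\qquad
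\vec e^{(\pm)}=\mp\frac{(1,\pm i)}{\sqrt2},
\ee
where
\be
V_0=\frac{\sqrt{1-z}\,M}{D}\Big(1-\frac1y\Big),\qquad
\vec V=(V_1,V_2)=\frac{\vec q_T}{D}-\frac{\vec q_T-z\vec k_T}{Dy}.
\ee
The integrands of $\sigma_L$, $\sigma_T$ and $\sigma_{TT}$ are thus $(1-z)V_0^2$, $\frac14[1+(1-z)^2]\vec V^2$ and $\frac12(1-z)(V_2^2-V_1^2)$. Expanding the squares one finds
\be
U\equiv\vec V^2+V_0^2=\frac{t}{Dy},\qquad V_2^2=\frac{t\sin^2\varphi}{Dy^2}.
\ee
Therefore
\begin{align}
\Delta&=\N\int_{x_F}^1dx_q\,\wp\int\frac{d^2k_T}{\pi k^2}\,\F(x_g,k^2)\,(1-z)\,\big[U-2V_2^2\big],\label{D0}\\
\sigma&=\N\int_{x_F}^1dx_q\,\wp\int\frac{d^2k_T}{\pi k^2}\,\F(x_g,k^2)\,\Big[\Big(1-z+\frac{z^2}{2}\Big)U-\frac{z^2}{2}V_0^2\Big],\label{S0}
\end{align}
with $\N=2\alpha_{\rm em}\as/3$. The integrand of $\Delta$ has no definite sign: it is negative for small $t$ and $\varphi=\pi/2$. The geometric argument of Ref.~\cite{Peng} therefore does not apply.

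\subsection{Exact form of the Lam--Tung structure function}

We start from the elementary relations
\be
\langle y^{-1}\rangle=\frac1R,\qquad \langle y^{-2}\rangle=\frac{1+t}{R^3},\qquad
4wt\sin^2\varphi=2(1+t)y-y^2-R^2 .
\label{elem}
\ee
With $1+t-R=2wtm$ they give $\langle2\sin^2\varphi/y^2\rangle=m/R$ and $\langle2\sin^2\varphi/y\rangle=m$. Introduce two non-negative weights,
\be
p_1=\frac Ry,\qquad p_2=\frac{2R\sin^2\varphi}{m\,y^2}.
\ee
They have the same normalization and the same first moment, and their second moments are $R(1+t)$ and $R/m$:
\be
\langle p_i\rangle=1,\qquad\langle y\,p_i\rangle=R,\qquad\langle y^2(p_1-p_2)\rangle=Rwtm .
\label{mom}
\ee
Define $\bar\F=\langle p_1\F(x_g,k^2)\rangle$ and $\hat\F=\langle p_2\F(x_g,k^2)\rangle$. In the dipole kinematics both equal $\F(x_0,k^2)$. The transverse integral in Eq.~(\ref{D0}) becomes
\be
\int\frac{d^2k_T}{\pi k^2}\,\F\,\big[U-2V_2^2\big]
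=\frac{z^2}{D^2}\int_0^\infty\frac{dk^2}{R}\,\big[(1-m)\bar\F+m(\bar\F-\hat\F)\big].
\label{shell}
\ee
The factor $(1-m)/R$ is precisely the Jacobian in Eq.~(\ref{jac}). With the notation
\be
\av{X}=\int_{x_F}^1dx_q\,\wp(x_q)\,\frac{z^2(1-z)}{D^2}\int_0^1dm\;X\big|_{k=k_m},
\ee
we obtain
\be
\boxed{\;\Delta=\N\,\av{\,k^2\bar\F+\R\,},\qquad \R=\frac{m\,k^2}{1-m}\,(\bar\F-\hat\F).\;}
\label{master}
\ee

The term $\R$ vanishes in the dipole kinematics. In the exact kinematics, Appendix~\ref{appA} shows that $\bar\F\ge\hat\F$ whenever $\F$ is convex in $x$. It also shows that for $\F$ twice continuously differentiable in $x$,
\be
\bar\F-\hat\F=\tfrac12Rwtm\;x_0^2\,\F''(x_*,k^2).
\label{mv}
\ee
Here primes denote $x$-derivatives, and $x_*$ lies in the range swept by $x_g$ as $\varphi$ varies. By Eq.~(\ref{mrel}) this means
\be
\R=c(m)\,k^2x_0^2\,\F''(x_*,k^2),\qquad
c(m)=\frac w2\Big[1+\frac{wu\,m^2}{(1-wm)^2}\Big],\qquad\int_0^1dm\,c(m)\le w .
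\label{curv}
\ee
The last inequality uses $\int_0^1dm\,(1-wm)^{-2}=1/u$.

Equation~(\ref{master}) shows which gluons are probed. The median of the weight $dm$ lies at $k^2=2D/[z^2(2-w)]>q_T^2$. For $q_T=M$ and $z=1/2$ this is $k=3M$. For $w\to1$ the average of $k^2\F$ in the dipole kinematics tends to $\mu^2\int_{\mu^2}^\infty dk^2\,\F/k^2$ with $\mu=q_T/z$, and gluons softer than $q_T/z$ drop out altogether.

\section{Gluon TMD models}
\label{models}

We assume that $\F\ge0$, that it is azimuthally symmetric, and that the integral (\ref{S0}) converges. A physical TMD vanishes for $x>1$. The dependence on the factorization scale is suppressed. The following classes will be used.
\begin{itemize}
\item \emph{TMDs convex in $x$} at every $k$. A product of non-negative, decreasing, convex functions is convex. This class therefore contains both analytic models of Ref.~\cite{MSS16}, whose $x$-dependence is $(1-x)^7$ times a negative power of $x$ or times $\exp(-{\rm const}\cdot x^{0.29})$. For TMDs given on grids convexity has to be checked.
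\item \emph{Narrow TMDs}, for which $\int dk^2\,k^2\F\le\kappa^2\int dk^2\,\F$ at every $x$.
\item \emph{Power-like TMDs}, $\F=\gamma\,n(x)\,(k^2)^{\gamma-1}$ with $0<\gamma<1$, and the WW family \cite{MSS16},
\be
\F_{\rm WW}=\frac{n(x)}{k_0^2}\,\min\big\{1,(k_0^2/k^2)^b\big\}.
\ee
\item \emph{Dipole TMDs with multiple scattering.} In the dipole kinematics Eqs.~(\ref{D0}) and (\ref{S0}) hold for any number of eikonal rescatterings \cite{GJ,BGS}. Then $\F/k^2$ is proportional to the target average of ${\rm tr}\,\tilde W(\vec k_T)\tilde W^\dagger(\vec k_T)$, where $\tilde W$ is the Fourier transform of the Wilson line. This is non-negative, so our results in the dipole kinematics include all these higher twist terms.
\end{itemize}

\section{Results}

\subsection{Sign and size of the Lam--Tung relation breaking}
\label{bounds}

\paragraph{The sign.}
\emph{In the dipole kinematics $A_0\ge A_2$ for every TMD. In the exact kinematics $A_0\ge A_2$ for every TMD convex in $x$.}

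Indeed, under these assumptions both terms of Eq.~(\ref{master}) are non-negative. In the exact kinematics, Jensen's inequality with the weight $p_1$ gives the explicit bound
\be
\Delta\ge\N\,\av{\,k^2\F(\bar x,k^2)\,},\qquad \bar x=x_0\Big(R+\frac{1-z}{z}\,t\Big).
\ee

For smooth TMDs, convexity is also necessary if gluons of each $k$ are to contribute non-negatively in all kinematics. To see this, let $t\to0$ at fixed $k$, $z$, $w$ and $x_0$. The integrand of Eq.~(\ref{shell}) behaves as
\be
t\,\Big[(1-w)\,\F(x_0,k^2)+\frac w2\,x_0^2\,\F''(x_0,k^2)\Big].
\label{tw4}
\ee
If $\F''(x_0,k^2)<0$, this is negative for $w$ close to 1.

\paragraph{The size.}
Let $G(k^2)=\int_0^{k^2}dk'^2\,\bar\F$. In the dipole kinematics this is the integrated gluon density $x_0g(x_0,k^2)$. Since $0\le V_0^2\le U$, the bracket in Eq.~(\ref{S0}) lies between $(1-z)U$ and $(1-z+z^2/2)U$. Moreover
\be
\int\frac{d^2k_T}{\pi k^2}\,\F\,U=\frac{z^2}{D^2}\int dk^2\,\frac{\bar\F}{R},\qquad
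\int dk^2\,m\,\bar\F=\int_0^1dm\,G(k_m^2).
\ee
The second identity follows by exchanging the order of integration. From $4t\le(1+t)^2$ one has $\sqrt u\,(1+t)\le R\le1+t$, and hence $m\le1/R\le\frac12m(1+u^{-1/2})$. Combining these relations,
\be
\av{G}\le\frac{\sigma}{\N}\le\av{\eta\,G},\qquad
\eta=\Big[1+\frac{z^2}{2(1-z)}\Big]\frac{1+u^{-1/2}}{2}.
\ee
Thus the same average controls $\Delta$ and $\sigma$. \emph{Under the assumptions of the preceding paragraph,}
\be
\boxed{\;\frac{2\,\av{k^2\bar\F+\R}}{\av{\eta\,G}}\;\le\;\alt\;\le\;\frac{2\,\av{k^2\bar\F+\R}}{\av{G}}\;.\;}
\label{two}
\ee

In the dipole kinematics $\R=0$ and $k^2\bar\F=\gamma_{\rm eff}\,G$, where $\gamma_{\rm eff}=\partial\ln G/\partial\ln k^2$ is the effective anomalous dimension of the gluon. Then
\be
2\bar\gamma\,\frac{\av{G}}{\av{\eta\,G}}\le\alt\le2\bar\gamma,\qquad
\bar\gamma=\frac{\av{\gamma_{\rm eff}\,G}}{\av{G}}.
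\label{gam}
\ee
The constant 2 cannot be lowered, because $\eta\to1$ when $q_T\ll M$ and $\wp$ is concentrated at $x_q\gg x_F$. At $q_T=M$ and $z=1/2$ one has $\eta\simeq1.7$, so the two bounds stay close in typical kinematics. A value $\alt=0.15$ in this channel requires $\bar\gamma\ge0.075$, whatever the shape of the TMD.

\paragraph{Narrow TMDs.}
Equation~(\ref{mrel}) gives $tm\le1$, and so $R\ge(1-wm)/m$. Together with $1-m=tm(1-wm)$ this yields $(1-m)/R\le tm^2$. Equations~(\ref{shell}) and (\ref{mv}) then imply, in the exact kinematics and without convexity,
\be
|\Delta|\le\N\int_{x_F}^1dx_q\,\wp\,\frac{z^4(1-z)}{D^3}\int dk^2\,k^2m^2\Big[\bar\F+\tfrac12x_0^2\,|\F''(x_*,k^2)|\Big].
\ee
In the dipole kinematics we may normalize $\F\,dk^2$ to a probability measure. The mean of $t$ is then at most $\tau=\kappa^2/q_T^2$. The mean of $(1-m)/R$ is at most $\tau$, and that of $1/R\ge1/(1+t)$ is at least $1/(1+\tau)$ by Jensen's inequality. Hence
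\be
\alt\le2\tau(1+\tau).
\label{narrow}
\ee
A narrow TMD can give $\alt=0.15$ in this channel only if $\kappa>0.26\,q_T$.

\subsection{Uniqueness of the gluon TMD}

Let $f=k^2\F$, and consider TMDs for which
\be
\tilde f(\omega,\gamma)=\int_0^1dx\,x^{\omega-1}\int_0^\infty dk^2\,(k^2)^{-\gamma-1}f(x,k^2)
\ee
converges absolutely at a given real point with $\omega>0$ and $0<\gamma<1$. Convexity is not assumed. \emph{Fix $x_F$, the ratio $q_T/M$, the factorization scale and a non-zero $\wp$. Then $\Delta$, as a function of $M_T$ and $S$, determines $\F$ almost everywhere, in either kinematics.}

To prove this, put $\xi=M_T^2/(x_FS)$ and $\vec l=\vec k_T/M_T$. By Eq.~(\ref{xg}), $x_g=r\xi$, where $r\ge1$ depends only on $z$ and $\vec l$. So does $\Phi=M_T^2(1-z)(U-2V_2^2)$. Equation~(\ref{D0}) is therefore a double Mellin convolution:
\be
\int_0^1d\xi\,\xi^{\omega-1}\int_0^\infty dM_T^2\,(M_T^2)^{1-\gamma}\,\Delta=\tilde f(\omega,\gamma)\,C(\omega,\gamma),
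\ee
\be
C(\omega,\gamma)=\N\int_{x_F}^1dx_q\,\wp\int\frac{d^2l}{\pi l^4}\,r^{-\omega}(l^2)^\gamma\,\Phi .
\ee
Since $r\ge1$ and $|U-2V_2^2|\le U$, the function $C$ is analytic for ${\rm Re}\,\omega>0$ and $0<{\rm Re}\,\gamma<1$. At real points it equals $\Delta$ for the trial function $f=x^{-\omega}(k^2)^\gamma$, evaluated at $\xi=M_T=1$. This function is positive and convex for all $x>0$, so $C>0$ by Eq.~(\ref{master}). Thus $C$ does not vanish identically, and its zeros have measure zero in any plane of fixed real parts. On such a plane $\tilde f$ is determined almost everywhere, and uniqueness of the Fourier transform fixes $f$.

The statement requires a range of masses and energies. It does not assert that the inversion is stable.

\subsection{Closed forms for the power-like TMDs}

In this subsection we use the dipole kinematics. Appendix~\ref{appB} reduces Eqs.~(\ref{D0}) and (\ref{S0}) to
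\be
\alt=\frac{2\int dx_q\,\wp\,z^2D^{-2}\,(1-z)\,I_2}
{\int dx_q\,\wp\,z^2D^{-2}\,\big[(1-z+z^2/2)\,I_1-z^2I_0/2\big]},
\label{ratio}
\ee
where, with $\dot f=\partial f/\partial\ln k^2$,
\begin{gather}
I_1[f]=\int_0^1dm\,\frac{f(x_0,k_m^2)}{1-m},\qquad I_2[f]=\int_0^1dm\,f(x_0,k_m^2),\\
I_0[f]=2wu\,I_1[f]+u(1-4w)\,I_1[\dot f]+w(2w-1)\,I_2[f]+w(3-4w)\,I_2[\dot f].\label{I0}
\end{gather}

\paragraph{Pure powers.}
For $f=\gamma n(k^2)^\gamma$ both $I_1$ and $I_2$ are Euler integrals. With $H_j={}_2F_1(\gamma,1-\gamma;j;w)$ for $j=1,2$, one finds
\be
(I_0,I_1,I_2)=n(x_0)\,\frac{\pi\gamma}{\sin\pi\gamma}\Big(\frac{D}{z^2}\Big)^{\gamma}\,(H_0,\,H_1,\,\gamma H_2),
\label{power}
\ee
\be
H_0=u\,[2w+\gamma(1-4w)]\,H_1+\gamma w\,[2w-1+\gamma(3-4w)]\,H_2 .
\ee
The Mellin transforms of Ref.~\cite{MSS14} contain the same information as sums of hypergeometric functions. Here the Lam--Tung combination reduces to a single term, which is manifestly positive.

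\paragraph{The WW gluon.}
For $b=1$ one has $f=n\min(1,t/t_0)$, with $t_0=z^2k_0^2/D\le k_0^2/q_T^2$. At small $t$, $R=1+{\cal O}(t)$ and $1-m=ut\,[1+{\cal O}(t)]$, uniformly in $w$. Up to terms of order $nt_0$ this gives $I_2[f]=I_1[\dot f]=n$, $I_2[\dot f]=0$ and $I_1[f]=n\Lambda$, where
\be
\Lambda=1+\ln\frac{D^2}{z^2(1-z)M^2k_0^2}.
\ee
Hence, up to power corrections in $k_0$,
\be
\alt^{\rm WW}=\frac{2\int dx_q\,\wp\,n(x_0)\,z^2D^{-2}\,(1-z)}
{\int dx_q\,\wp\,n(x_0)\,z^2D^{-2}\big[\big(1-z+z^2(\frac12-wu)\big)\Lambda-\frac12z^2(1-6wu)\big]}.
\label{WW}
\ee

For $1<b<2$ one has $I_2\le n\,t_0^{b-1}\int_0^1dm\,t^{1-b}$, and the integral is bounded uniformly in $w$. Also $\int_0^1dm\,G\ge n\,m(t_0)$. Equation~(\ref{two}) then gives $\alt={\cal O}[(k_0/q_T)^{2(b-1)}]$. Steeper tails obey the same estimate with any exponent below 2, because $f$ decreases with $b$. Thus $b=1$ is the softest tail that escapes power suppression, and it gives $\alt\sim1/\Lambda$.

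\subsection{Leading small $x$ logarithms at all orders}

We now pass to collinear QCD in the limit $\xi=M_T^2/(x_FS)\to0$ at fixed $x_F$, $q_T$ and $M$. Define $\Delta_N=\int_0^1d\xi\,\xi^{N-1}\Delta$. Let $g_N$ and $q^S_N$ be the moments $\int_0^1dx\,x^N$ of the $\overline{\rm MS}$ gluon and singlet quark densities of hadron~2 at the scale $\mu$, and let $a=C_A\as/(\pi N)$.

We use the high energy factorization theorem of Catani, Ciafaloni and Hautmann \cite{CCH}, which extends to rapidity and transverse momentum distributions \cite{CFM}. Suppose that the azimuthally averaged off-shell hard cross-section is finite at $k\to0$. Then the leading poles at $N=0$ of the gluon coefficient function follow by setting $N=0$ in the hard factor and inserting
\be
\F_N(k^2)=\gamma\,\rho(\gamma)\,\frac{(k^2/\mu^2)^\gamma}{k^2}\,g_N .
\ee
Here $\gamma=a+2\zeta_3a^4+\ldots$ solves $a\chi(\gamma)=1$, with $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$, and
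\be
\rho(\gamma)=\Big[\frac{\Gamma(1-\gamma)\,\chi(\gamma)}{-\gamma\,\Gamma(1+\gamma)\,\chi'(\gamma)}\Big]^{1/2}
\exp\Big[\gamma\psi(1)+\int_0^\gamma ds\,\frac{\psi'(1)-\psi'(1-s)}{\chi(s)}\Big]
=1+\tfrac83\zeta_3\gamma^3+\ldots
\ee
The singlet quark coefficient is $C_F/C_A$ times the gluon one with its lowest order term removed.

In our case the hard factor is proportional to $(1-m)/R$, which vanishes at $k=0$. The theorem applies, and there is no lowest order term to remove. Setting $N=0$ eliminates the factor $r^{-N}$, so the two kinematics coincide. A gluon from hadron~1 costs a further power of $\as$ without a further pole. The $qg^*$ channel therefore gives all the terms of order $\as a^n$ in $\Delta_N$. From Eq.~(\ref{power}),
\be
\Delta_N=\N\Big(g_N+\frac{C_F}{C_A}\,q^S_N\Big)\int_{x_F}^1dx_q\,\wp\,\frac{z^2(1-z)}{D^2}\,K,
\ee
\be
\boxed{\;K=\gamma\,\rho(\gamma)\,\frac{\pi\gamma}{\sin\pi\gamma}\;{}_2F_1(\gamma,1-\gamma;2;w)\,\Big(\frac{D}{z^2\mu^2}\Big)^{\gamma}.\;}
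\label{LL}
\ee

For $n\ge1$ the coefficient of $w^n$ in the hypergeometric series is $\gamma(n-\gamma)/[n^2(n+1)]+{\cal O}(\gamma^3)$. With $L=\ln[D/(z^2\mu^2)]$ and $\beta=1+(u/w)\ln u$, summation gives
\be
K=a+a^2(L+\beta)+a^3\Big[\frac{L^2}{2}+\beta L+\beta+\frac{\pi^2}{6}-{\rm Li}_2(w)\Big]+{\cal O}(a^4).
\label{series}
\ee
These are the leading small~$x$ terms at orders $\as^2$, $\as^3$ and $\as^4$. The first one is the Born result with $xg$ replaced by its double logarithmic scale derivative, apart from the different weight in $z$ and $w$. An analogous factor of $\gamma$ appears in the ratio $F_L/F_2$ in deep inelastic scattering \cite{CCH}.

\subsection{Tests of the approach}

In the dipole kinematics the small $t$ limit of Eq.~(\ref{shell}) makes the integrand of $\Delta$ proportional to $z^4(1-z)^2M^2D^{-4}\int dk^2\,k^2\F$. The breaking is absent at twist~2 and starts at twist~4, as found for a Gaussian TMD in Ref.~\cite{MSS14}.

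The longitudinal impact factor, Eq.~(3.32) of Ref.~\cite{MSS14}, may be taken at $s=1-\gamma$. After a Pfaff transformation it is proportional to
\be
2u\,{}_2F_1(2-\gamma,\gamma-1;1;w)-(2-\gamma)\,{}_2F_1(2-\gamma,\gamma-2;1;w).
\ee
Both this expression and $H_0$ equal $2wu$ at $\gamma=0$. Both expand as $\gamma+(2-6\gamma+4\gamma^2-\gamma^3)w+{\cal O}(w^2)$.

Finally, take $q_T=M=M_Z$, $k_0=1$~GeV and a fixed $z=1/2$. Then $\Lambda\simeq12.9$, and Eq.~(\ref{WW}) gives $\alt\simeq0.135$. For the same TMD $1/\bar\gamma=1+\beta-\ln t_0\simeq12.3$, and Eq.~(\ref{gam}) requires $0.095<\alt<0.164$. This is a consistency check and not a prediction for ATLAS, where the $k$-dependence of $x_g$ matters.

\section{Discussion}

For the $qg^*$ channel the analysis leads to the following conclusions: (i)~the positive sign of $A_0-A_2$ follows from the positivity of the gluon TMD and its convexity in $x$; (ii)~$\alt$ measures the ratio of $k_T^2\F$ at $k_T\sim\sqrt D/z$ to the integrated gluon density, with a curvature correction in the exact kinematics; (iii)~the need for a hard tail, inferred in Ref.~\cite{MSS16} from a set of models, is expressed by inequalities valid for all TMDs. Conclusion~(ii) also qualifies that inference. A single value of $\alt$ does not fix the exponent of the tail, since additional soft gluons increase $\av{G}$ and leave $\Delta$ almost unchanged. The structure function $\Delta$ is the cleaner probe of the tail.

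The main limitation is the omitted part of the $g^*g^*$ channel. It breaks the Lam--Tung relation even for collinear gluons, so Eqs.~(\ref{gam}) and (\ref{narrow}) cannot hold for it. In Ref.~\cite{MSS16} the $g^*g^*$ channel drives the breaking for the WW gluon in the ATLAS kinematics. Our bounds are therefore not bounds on the full ATLAS value, and we do not claim a better description of those data. They apply most directly at forward rapidities, where quarks dominate in hadron~1. Loop corrections to the off-shell amplitudes are not included either.

Equation~(\ref{LL}) is complete at leading logarithmic accuracy, but it should not be used at $x_g\sim0.1$. We have not compared the expansion (\ref{series}) with the high energy limit of the fixed order calculations \cite{Mirkes,CCFR,Gauld}, for which it supplies an analytic test. It would be interesting to learn whether the full $g^*g^*$ channel also has a positive representation like Eq.~(\ref{master}).

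\appendix
\section*{Appendix}

\section{Comparison of the azimuthal averages}
\label{appA}

We use the sign-change argument of Karlin and Novikoff \cite{KN}. At fixed $k>0$ the variable $y$ ranges between $y_\pm=1+t\pm2\sqrt{wt}$, with $y_->0$, and $4wt\sin^2\varphi=(y_+-y)(y-y_-)$. Hence
\be
p_1-p_2=\frac{R}{y^2}\,P(y),\qquad P(y)=y-\frac{(y_+-y)(y-y_-)}{2wtm}.
\ee
The quadratic $P$ is convex and positive at $y_\pm$. Since $\langle p_1-p_2\rangle=0$, it has two zeros $y_1<y_2$ inside the interval and is negative exactly between them.

Let $h(y)$ be convex, and let $\ell$ be the affine function equal to $h$ at $y_1$ and $y_2$. Then $h-\ell\le0$ between these points and $h-\ell\ge0$ outside, so $(p_1-p_2)(h-\ell)\ge0$ everywhere. By Eq.~(\ref{mom}), $\langle(p_1-p_2)\ell\rangle=0$. Therefore
\be
\langle(p_1-p_2)\,h\rangle\ge0 .
\label{cx}
\ee
At fixed $k$ the fraction $x_g$ is an affine function of $y$ with slope $x_0$. Taking $h(y)=\F(x_g,k^2)$ proves $\bar\F\ge\hat\F$ for convex TMDs.

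For any twice continuously differentiable $h$, the functions $h-\frac12y^2\min h''$ and $\frac12y^2\max h''-h$ are convex on $[y_-,y_+]$. Applying Eq.~(\ref{cx}) to both and using Eq.~(\ref{mom}) gives
\be
\tfrac12Rwtm\,\min h''\le\langle(p_1-p_2)\,h\rangle\le\tfrac12Rwtm\,\max h''.
\ee
Equation~(\ref{mv}) follows from the intermediate value theorem.

\section{Reduction of the longitudinal term}
\label{appB}

Let $g_1=1/R$ and $g_2=(1-m)/R$. By Eq.~(\ref{jac}), $I_j[f]=\int dk^2\,f\,g_j/k^2$ for $j=1,2$. These are the contributions of $U$ and $U-2V_2^2$ to the transverse integrals, without the factor $z^2/D^2$. By Eq.~(\ref{elem}) the contribution of $V_0^2$ is
\be
I_0[f]=\int\frac{dk^2}{k^2}\,f\,g_0,\qquad g_0=\frac ut\Big[1-\frac2R+\frac{1+t}{R^3}\Big].
\ee
This establishes Eq.~(\ref{ratio}). We claim that
\be
g_0=2wu\,g_1-u(1-4w)\,t\,\partial_tg_1+w(2w-1)\,g_2-w(3-4w)\,t\,\partial_tg_2 .
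\label{g0}
\ee
Put $v=2w-1$, so that $R^2=1-2vt+t^2$. Then
\be
\partial_tg_1=\frac{v-t}{R^3},\qquad
t\,g_2=\frac{1}{2w}\Big[1+\frac{vt-1}{R}\Big],\qquad
\partial_t(t\,g_2)=\frac{2ut}{R^3}.
\ee
After these substitutions and multiplication by $tR^3/u$, Eq.~(\ref{g0}) reduces to
\be
1+t=[1+(2v+1)t]\,R^2-(2v+1)\,t^2(t-v)-(1+v)(1-2v)\,t^2,
\ee
which holds identically. Integration by parts in $\ln k^2$ now gives Eq.~(\ref{I0}). The boundary terms $fg_j$ vanish for the power-like and WW models of Sec.~\ref{models}.

\begin{thebibliography}{99}
\bibitem{DY} S.~D.~Drell and T.~M.~Yan, Phys.\ Rev.\ Lett.\ {\bf 25} (1970) 316.
\bibitem{LT} C.~S.~Lam and W.~K.~Tung, Phys.\ Rev.\ D {\bf 18} (1978) 2447; Phys.\ Rev.\ D {\bf 21} (1980) 2712.
\bibitem{ATLAS} ATLAS Collaboration, JHEP {\bf 1608} (2016) 159 [arXiv:1606.00689].
\bibitem{CMS} CMS Collaboration, Phys.\ Lett.\ B {\bf 750} (2015) 154; arXiv:2604.25678.
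\bibitem{Mirkes} E.~Mirkes, Nucl.\ Phys.\ B {\bf 387} (1992) 3.
\bibitem{CCFR} S.~Camarda, L.~Cieri, G.~Ferrera and L.~Rossi, arXiv:2609.37238.
\bibitem{Gauld} R.~Gauld, A.~Gehrmann-De Ridder, T.~Gehrmann, E.~W.~N.~Glover and A.~Huss, JHEP {\bf 1711} (2017) 003 [arXiv:1708.00008].
\bibitem{CFRS} S.~Camarda, G.~Ferrera, L.~Rossi and G.~F.~Sala, arXiv:2607.21395.
\bibitem{PV} S.~Piloneta and A.~Vladimirov, JHEP {\bf 2412} (2024) 059 [arXiv:2407.06277].
\bibitem{Peng} J.~C.~Peng, W.~C.~Chang, R.~E.~McClellan and O.~Teryaev, Phys.\ Lett.\ B {\bf 758} (2016) 384 [arXiv:1511.08932].
\bibitem{MSS16} L.~Motyka, M.~Sadzikowski and T.~Stebel, arXiv:1609.04300.
\bibitem{Ferdyan} J.~Ferdyan, arXiv:2604.05154.
\bibitem{BHQ} S.~J.~Brodsky, A.~Hebecker and E.~Quack, Phys.\ Rev.\ D {\bf 55} (1997) 2584; B.~Z.~Kopeliovich, J.~Raufeisen and A.~V.~Tarasov, Phys.\ Lett.\ B {\bf 503} (2001) 91.
\bibitem{GJ} F.~Gelis and J.~Jalilian-Marian, Phys.\ Rev.\ D {\bf 66} (2002) 094014; Phys.\ Rev.\ D {\bf 76} (2007) 074015.
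\bibitem{SS} W.~Sch\"afer and A.~Szczurek, Phys.\ Rev.\ D {\bf 93} (2016) 074014 [arXiv:1602.06740].
\bibitem{MSS14} L.~Motyka, M.~Sadzikowski and T.~Stebel, JHEP {\bf 1505} (2015) 087 [arXiv:1412.4675].
\bibitem{BMSS} D.~Brzemi\'nski, L.~Motyka, M.~Sadzikowski and T.~Stebel, JHEP {\bf 1701} (2017) 005 [arXiv:1611.04449].
\bibitem{BGS} Y.~B.~Bandeira, V.~P.~Gon\c{c}alves and W.~Sch\"afer, arXiv:2507.06207.
\bibitem{MB} S.~Marzani and R.~D.~Ball, Nucl.\ Phys.\ B {\bf 814} (2009) 246; S.~Marzani, arXiv:1511.06039.
\bibitem{CCH} S.~Catani, M.~Ciafaloni and F.~Hautmann, Nucl.\ Phys.\ B {\bf 366} (1991) 135; S.~Catani and F.~Hautmann, Nucl.\ Phys.\ B {\bf 427} (1994) 475.
\bibitem{CFM} F.~Caola, S.~Forte and S.~Marzani, Nucl.\ Phys.\ B {\bf 846} (2011) 167; S.~Forte and C.~Muselli, JHEP {\bf 1603} (2016) 122.
\bibitem{KN} S.~Karlin and A.~Novikoff, Pacific J.\ Math.\ {\bf 13} (1963) 1251.
\end{thebibliography}

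\end{document}
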